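\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\st}{\;\vert\;}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dif}{\,\mathrm{d}}

\title[The lower critical Choquard equation]
{Groundstates of the lower critical Choquard equation:\\
a proof by Minkowski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the minimization problem associated with the Choquard equation
\[
 -\Delta u + V u = \bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^{p-2}u
 \quad\text{in \(\R^N\)}
\]
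at the lower critical exponent \(p = \frac{\alpha}{N}+1\).
For bounded potentials with \(\liminf_{\abs{x}\to\infty} V(x) \ge 1\), Moroz and
Van Schaftingen showed that minimizing sequences are relatively compact whenever
the infimum lies below the Hardy-Littlewood-Sobolev level. We give a short proof
of their theorem which uses no form of the Brezis-Lieb lemma. The \(p\)-th root
of the nonlocal energy is a weighted \(L^p\) norm of the product \(u(x)u(y)\),
and the triangle inequality for this norm leads directly to strong convergence.
We also prove their inverse square criterion for the strict inequality when
\(N \ge 2\), and show that it fails when \(N = 1\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The subject of this note is the Choquard equation
\begin{equation*}
\tag{$\mathcal{P}_*$}\label{eqChoquard}
 -\Delta u + V u = \bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^{p-2}u
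 \quad\text{in \(\R^N\)}, \qquad p = \frac{\alpha}{N}+1.
\end{equation*}
Here \(N \ge 1\), \(\alpha \in (0,N)\), the potential \(V\) belongs to
\(L^\infty(\R^N)\) and may change sign, and
\[
 I_\alpha(x) = \frac{\Gamma(\frac{N-\alpha}{2})}
 {2^\alpha \pi^{N/2}\Gamma(\frac{\alpha}{2})\,\abs{x}^{N-\alpha}}
\]
is the Riesz kernel.

Equations of this type originate in S.\thinspace I.\thinspace Pekar's polaron
model, and their variational study began with the work of
E.\thinspace H.\thinspace Lieb \cite{Lieb1977} and P.-L.\thinspace Lions
\cite{Lions1980}; see \cite{Guide} for a survey. Problem \eqref{eqChoquard} was
investigated by V.\thinspace Moroz and J.\thinspace Van Schaftingen
\cite{MVS2015}, and later, with indefinite linear parts or local perturbations,
in \cite{CVSZ, VSXia}.

Its analysis rests on a comparison between the two levels
\begin{align*}
 c_* &= \inf\Bigl\{\int_{\R^N} \abs{\nabla u}^2 + V\abs{u}^2 \st
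   u \in H^1(\R^N),\ \int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^p = 1\Bigr\},\\
 c_\infty &= \inf\Bigl\{\int_{\R^N} \abs{u}^2 \st
   u \in L^2(\R^N),\ \int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^p = 1\Bigr\}.
\end{align*}
The second of them is described by the following classical result.

\begin{theorem}[Hardy-Littlewood-Sobolev inequality
{\cite[theorem 3.1]{Lieb1983}, \cite[theorem 4.3]{LiebLoss}}]
\label{theoremHLS}
\leavevmode
\begin{itemize}
\item[(i)] If \(u \in L^2(\R^N)\), then
\(I_\alpha\ast\abs{u}^p \in L^{\frac{2N}{N-\alpha}}(\R^N)\). Moreover, \(c_\infty > 0\).
\item[(ii)] For a suitable \(C > 0\), the function \(U(x) = C(1+\abs{x}^2)^{-N/2}\)
is a minimizer for \(c_\infty\).
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof of the main result of \cite{MVS2015}.

\begin{theorem}[Compactness of minimizing sequences {\cite[theorem 3]{MVS2015}}]
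\label{theoremMain}
Let \(V \in L^\infty(\R^N)\) satisfy
\begin{equation}\label{eqLiminf}
 \liminf_{\abs{x}\to\infty} V(x) \ge 1,
\end{equation}
and suppose that \(c_* < c_\infty\). Then each minimizing sequence for \(c_*\)
has a subsequence which converges strongly in \(H^1(\R^N)\) to a minimizer.
\end{theorem}

The original proof splits the nonlocal energy by a Brezis-Lieb lemma for Riesz
potentials \cite[lemma 2.4]{MVS2013}, which is itself deduced from a variant of
the classical lemma \cite{BrezisLieb}. It then shows that the weak limit carries
the whole constraint, and finally improves the convergence. Such a splitting is
still the usual tool for Choquard problems, see for instance
\cite[lemma 3.2]{MederskiZeng} and \cite[lemma 2.3]{ChenZha}. Its local version
is also retained in the recent short treatment of the Sobolev inequality
\cite{DietzeNam}.

We work instead with the \(p\)-th root of the nonlocal energy. This quantity is
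the norm of the product \(u(x)u(y)\) in a weighted \(L^p\) space on
\(\R^N\times\R^N\), so by the triangle inequality it can be estimated as if it
were a quadratic form (lemma~\ref{lemmaMinkowski}). For the difference \(v_n\)
between a normalized minimizing sequence and its weak limit, this gives
\[
 \norm{v_n}_{H^1}^2 \le \frac{(c_*)_+}{c_\infty}\norm{v_n}_{H^1}^2 + o(1),
\]
which yields strong convergence and the existence of a minimizer at once. No
a priori bound on the minimizing sequence is required. Besides
theorem~\ref{theoremHLS}~(i), we use only weak compactness, Rellich's theorem,
Fatou's lemma and the inequalities of H\"older and Minkowski.

Several ingredients have antecedents. Subtracting the weak limit in order to
exploit a strict inequality is an idea of Lieb
\cite[lemma 1.2]{BrezisNirenberg}. The triangle inequality for \(u^2\) in
\(L^{q/2}\) is used to localize the sharp Sobolev inequality in the proof of
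Aubin's theorem, see \cite[theorem 2.3]{LeeParker}. Minkowski's inequality is
also known to imply that the \(2p\)-th root of the nonlocal energy is a norm
\cite{MMVS, CVSZ}; squaring the triangle inequality for that norm, however,
produces a mixed term which does not vanish under weak convergence. Finally, the
two elementary limits in lemma~\ref{lemmaTails} have counterparts in the proofs
of \cite[lemma 2.4]{MVS2013} and \cite[lemma 10]{MVS2015}.

\smallskip

In order to obtain the complete existence result, we also prove the explicit
criterion for the strict inequality. Here the test functions are those of
Moroz and Van Schaftingen.

\begin{theorem}[Inverse square criterion, cf.\ {\cite[theorem 6]{MVS2015}}]
\label{theoremCriterion}
Let \(N \ge 2\) and let \(V \in L^\infty(\R^N)\) satisfy
\begin{equation}\label{eqCriterion}
 \liminf_{\abs{x}\to\infty}\bigl(1-V(x)\bigr)\abs{x}^2 > \frac{N^2(N-2)_+}{4(N+1)}.
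\end{equation}
Then \(c_* < c_\infty\). If \eqref{eqLiminf} holds as well, then \(c_*\) is achieved.
\end{theorem}

The statement of \cite[theorem 6]{MVS2015} leaves \eqref{eqLiminf} implicit and
allows \(N = 1\). Neither of the two restrictions in
theorem~\ref{theoremCriterion} can be removed.

\begin{proposition}\label{propositionExamples}
The potential \(V \equiv 0\) satisfies \eqref{eqCriterion}, but \(c_*\) is not
achieved. When \(N = 1\), the potential
\begin{equation}\label{eqExample}
 V(x) = 1 + \frac{2-x^2}{4(1+x^2)^2}
\end{equation}
satisfies both \eqref{eqLiminf} and \eqref{eqCriterion}, but \(c_* = c_\infty\)
and \(c_*\) is not achieved.
\end{proposition}

By the Lagrange multiplier rule, a minimizer \(u\) for \(c_*\) is a weak solution of
\[
 -\Delta u + Vu = c_*\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{u}^{p-2}u.
\]
Hence \(c_*^{N/(2\alpha)}u\) is a nontrivial solution of \eqref{eqChoquard}
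provided that \(c_* > 0\), which is automatic for an achieved infimum when
\(V \ge 0\). A sign condition is equally needed for this step in \cite{MVS2015},
as was pointed out in \cite{CVSZ}. Theorems~\ref{theoremMain}
and~\ref{theoremCriterion} hold whatever the sign of \(c_*\).

\section{Compactness below the critical level: proof of theorem \ref{theoremMain}}

For \(u, v \in L^2(\R^N)\) we set
\[
 [u,v] = \Bigl(\int_{\R^N}\int_{\R^N}\abs{u(x)v(y)}^p\, I_\alpha(x-y)\dif x\dif y\Bigr)^{\frac1p}
 = \Bigl(\int_{\R^N}\bigl(I_\alpha\ast\abs{u}^p\bigr)\abs{v}^p\Bigr)^{\frac1p},
\]
which is finite by theorem~\ref{theoremHLS}~(i) and H\"older's inequality.
For \(u \in H^1(\R^N)\) we write
\[
 Q(u) = \int_{\R^N}\abs{\nabla u}^2 + V\abs{u}^2
 \qquad\text{and}\qquad
 \norm{u}_{H^1}^2 = \int_{\R^N}\abs{\nabla u}^2 + \abs{u}^2.
\]
The quantity \([u,u]\) is homogeneous of degree two and positive for \(u \ne 0\).
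Thus \(c_*\) and \(c_\infty\) are the infima of the quotients \(Q(u)/[u,u]\) and
\(\norm{u}_{L^2}^2/[u,u]\).

\begin{lemma}[Minkowski inequality for the nonlocal energy]\label{lemmaMinkowski}
For all \(w, v \in L^2(\R^N)\),
\[
 \bigl\lvert [w+v,w+v] - [w,w]\bigr\rvert \le 2[w,v] + [v,v].
\]
\end{lemma}

\begin{proof}
We apply the triangle inequality of
\(L^p\bigl(\R^N\times\R^N, I_\alpha(x-y)\dif x\dif y\bigr)\) to the identity
\[
 (w+v)(x)\,(w+v)(y) - w(x)w(y) = w(x)v(y) + v(x)w(y) + v(x)v(y),
\]
and note that \([v,w] = [w,v]\) because \(I_\alpha\) is even.
\end{proof}

The mixed term is negligible when \(v\) vanishes locally, and so is the
contribution of \((1-V)_+\).

\begin{lemma}\label{lemmaTails}
Let \(w \in L^2(\R^N)\) and let \(V \in L^\infty(\R^N)\) satisfy \eqref{eqLiminf}.
If \((v_n)_{n\in\N}\) is bounded in \(L^2(\R^N)\) and \(v_n \to 0\) in
\(L^2_{\mathrm{loc}}(\R^N)\), then
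\[
 [w,v_n] \to 0 \qquad\text{and}\qquad \int_{\R^N}(1-V)_+\abs{v_n}^2 \to 0.
\]
\end{lemma}

\begin{proof}
Let \((K,q,r)\) be either \(\bigl(I_\alpha\ast\abs{w}^p, \frac{2N}{N-\alpha}, p\bigr)\)
or \(\bigl((1-V)_+, \infty, 2\bigr)\). Since \(\frac1q + \frac r2 = 1\),
H\"older's inequality gives for every \(R > 0\)
\[
 \int_{\R^N} K\abs{v_n}^r
 \le \norm{K}_{L^q(\R^N)}\norm{v_n}_{L^2(B_R)}^r
 + \norm{K}_{L^q(\R^N\setminus B_R)}\norm{v_n}_{L^2(\R^N)}^r.
\]
By theorem~\ref{theoremHLS}~(i) in the first case and by the assumptions on \(V\)
in the second, \(K \in L^q(\R^N)\) and \(\norm{K}_{L^q(\R^N\setminus B_R)} \to 0\)
as \(R \to \infty\). It remains to let \(n \to \infty\) and then \(R \to \infty\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{theoremMain}]
Suppose that \([u_n,u_n] = 1\) and \(Q(u_n) \to c_* \in [-\infty,c_\infty)\).
We set \(w_n = u_n/\norm{u_n}_{H^1}\), so that
\[
 Q(w_n) = Q(u_n)\,[w_n,w_n].
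\]
By weak compactness and Rellich's theorem, along a subsequence \(w_n \to w\)
weakly in \(H^1(\R^N)\), strongly in \(L^2_{\mathrm{loc}}(\R^N)\) and almost
everywhere. Let \(v_n = w_n - w\). Expanding the quadratic form \(Q\) and using
the weak convergence and then lemma~\ref{lemmaTails}, we find
\begin{equation}\label{eqLower}
 Q(w_n) = Q(w) + Q(v_n) + o(1) \ge Q(w) + \norm{v_n}_{H^1}^2 + o(1).
\end{equation}

We claim that, in the other direction,
\begin{equation}\label{eqUpper}
 Q(w_n) \le Q(w) + \frac{(c_*)_+}{c_\infty}\norm{v_n}_{H^1}^2 + o(1).
\end{equation}
By lemmas~\ref{lemmaMinkowski} and~\ref{lemmaTails} and the definition of \(c_\infty\),
\begin{equation}\label{eqBracket}
 \bigl\lvert [w_n,w_n] - [w,w] \bigr\rvert \le \frac{1}{c_\infty}\norm{v_n}_{L^2}^2 + o(1).
\end{equation}
If \(c_* \ge 0\), this gives \eqref{eqUpper}, because
\(Q(w_n) = c_*[w_n,w_n] + o(1)\) and \(c_*[w,w] \le Q(w)\).
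If \(c_* < 0\), then \(Q(w_n) < 0\) for large \(n\), which gives \eqref{eqUpper}
when \(w = 0\); when \(w \ne 0\), Fatou's lemma yields
\(\liminf_{n\to\infty}[w_n,w_n] \ge [w,w] > 0\), and therefore
\(\limsup_{n\to\infty} Q(w_n) \le c_*[w,w] \le Q(w)\). This proves the claim.

Since \((c_*)_+ < c_\infty\), inequalities \eqref{eqLower} and \eqref{eqUpper}
force \(\norm{v_n}_{H^1} \to 0\). In particular \(\norm{w}_{H^1} = 1\), and
\([w_n,w_n] \to [w,w] > 0\) by \eqref{eqBracket}. Hence
\[
 u_n = \frac{w_n}{[w_n,w_n]^{1/2}} \longrightarrow u := \frac{w}{[w,w]^{1/2}}
 \qquad\text{strongly in \(H^1(\R^N)\)},
\]
with \([u,u] = 1\) and \(Q(u) = \lim_{n\to\infty} Q(u_n) = c_*\).
\end{proof}

\section{The strict inequality: proof of theorem \ref{theoremCriterion}}

Let \(U \in H^1(\R^N)\) be the function of theorem~\ref{theoremHLS}~(ii), and let
\(U_\lambda(x) = \lambda^{-N/2}U(x/\lambda)\) for \(\lambda > 0\). As
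\(Np = N+\alpha\), we have \([U_\lambda,U_\lambda] = 1\) and
\(\norm{U_\lambda}_{L^2}^2 = c_\infty\). Consequently, in every dimension,
\begin{equation}\label{eqTest}
 c_* \le Q(U_\lambda) = c_\infty + \frac{1}{\lambda^2}\int_{\R^N}\abs{\nabla U}^2
 + \int_{\R^N}\bigl(V(\lambda y)-1\bigr)U(y)^2\dif y.
\end{equation}

\begin{proof}[Proof of theorem~\ref{theoremCriterion}]
By \eqref{eqCriterion}, there are \(\mu > \frac{N^2(N-2)}{4(N+1)}\) and \(R > 0\)
such that \(1 - V(x) \ge \mu/\abs{x}^2\) for \(\abs{x} \ge R\). Since
\(0 < U \le C\), it follows from \eqref{eqTest} that
\[
 \lambda^2\bigl(Q(U_\lambda) - c_\infty\bigr)
 \le \int_{\R^N}\abs{\nabla U}^2
 - \mu\int_{\R^N\setminus B_{R/\lambda}}\frac{U(y)^2}{\abs{y}^2}\dif y
 + \frac{C^2}{\lambda^{N-2}}\int_{B_R}\abs{V-1}.
\]
We show that the right-hand side is negative for large \(\lambda\).

If \(N = 2\), the first and third terms do not depend on \(\lambda\), while the
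second tends to \(-\infty\) because \(\abs{y}^{-2}\) is not integrable at the origin.

If \(N \ge 3\), the right-hand side tends to
\(\int_{\R^N}\abs{\nabla U}^2 - \mu\int_{\R^N}U(y)^2\abs{y}^{-2}\dif y\).
This limit is negative by the choice of \(\mu\). Indeed, Euler's formula
\(\int_0^\infty r^{2a-1}(1+r^2)^{-a-b}\dif r = \frac{\Gamma(a)\Gamma(b)}{2\Gamma(a+b)}\),
with \(a = \frac N2 \pm 1\) and \(b = \frac N2 + 1\), gives
\[
 \frac{\int_{\R^N}\abs{\nabla U}^2}{\int_{\R^N}U(y)^2\abs{y}^{-2}\dif y}
 = \frac{N^2\int_0^\infty r^{N+1}(1+r^2)^{-N-2}\dif r}{\int_0^\infty r^{N-3}(1+r^2)^{-N}\dif r}
 = \frac{N^2\,\Gamma(\frac N2+1)\,\Gamma(N)}{\Gamma(\frac N2-1)\,\Gamma(N+2)}
 = \frac{N^2(N-2)}{4(N+1)}.
\]

In both cases \(c_* < c_\infty\). Under \eqref{eqLiminf},
theorem~\ref{theoremMain} then provides a minimizer.
\end{proof}

\section{Necessity of the assumptions: proof of proposition \ref{propositionExamples}}

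\begin{proof}[Proof of proposition~\ref{propositionExamples}]
If \(V \equiv 0\), the left-hand side of \eqref{eqCriterion} is infinite. We have
\(Q(u) > 0\) for every \(u \ne 0\), whereas \(Q(U_\lambda) \to 0\) as
\(\lambda \to \infty\). Thus \(c_* = 0\) and there is no minimizer.

Let now \(N = 1\) and let \(V\) be given by \eqref{eqExample}. As
\(\abs{x} \to \infty\), we have \(V(x) \to 1\) and \((1-V(x))x^2 \to \frac14\),
so \eqref{eqLiminf} and \eqref{eqCriterion} hold. Letting \(\lambda \to \infty\)
in \eqref{eqTest}, we obtain \(c_* \le c_\infty\) by dominated convergence.
On the other hand, \(V = 1 + h' + h^2\) with \(h(x) = \frac{x}{2(1+x^2)}\), and an
integration by parts shows that for every \(u \in H^1(\R)\),
\[
 Q(u) = \int_\R \abs{u}^2 + \int_\R \abs{u' - hu}^2.
\]
The last integral vanishes only if \(u\) is a multiple of \((1+x^2)^{1/4}\), which
in \(L^2(\R)\) means that \(u = 0\). Therefore \(Q(u) > c_\infty\) whenever
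\([u,u] = 1\). We conclude that \(c_* = c_\infty\) and that there is no minimizer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrezisLieb}
H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions
and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BrezisNirenberg}
H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations
involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CVSZ}
D. Cassani, J. Van Schaftingen and J. Zhang, \emph{Groundstates for Choquard type
equations with Hardy-Littlewood-Sobolev lower critical exponent}, Proc. Roy. Soc.
Edinburgh Sect. A \textbf{150} (2020), 1377--1400; arXiv:1709.09448.

\bibitem{ChenZha}
W. Chen and Z. Zha, \emph{Extremals and normalized solutions for a critical weighted
Choquard equation}, arXiv:2611.34285.

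\bibitem{DietzeNam}
C. Dietze and P. T. Nam, \emph{Minimizing sequences of Sobolev inequalities revisited},
arXiv:2412.08616.

\bibitem{LeeParker}
J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. (N.S.)
\textbf{17} (1987), 37--91.

\bibitem{Lieb1977}
E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's
nonlinear equation}, Studies in Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{Lieb1983}
E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related
inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{LiebLoss}
E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics,
vol.~14, American Mathematical Society, Providence, RI, 2001.

\bibitem{Lions1980}
P.-L. Lions, \emph{The Choquard equation and related questions}, Nonlinear Anal.
\textbf{4} (1980), 1063--1072.

\bibitem{MederskiZeng}
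J. Mederski and X. Zeng, \emph{Ground state solutions to Born-Infeld-Choquard problem},
arXiv:2606.15858.

\bibitem{MMVS}
C. Mercuri, V. Moroz and J. Van Schaftingen, \emph{Groundstates and radial solutions to
nonlinear Schr\"odinger-Poisson-Slater equations at the critical frequency},
Calc. Var. Partial Differential Equations \textbf{55} (2016), article 146.

\bibitem{MVS2013}
V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations:
existence, qualitative properties and decay asymptotics}, J. Funct. Anal.
\textbf{265} (2013), 153--184; arXiv:1205.6286.

\bibitem{MVS2015}
V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations:
Hardy-Littlewood-Sobolev critical exponent}, Commun. Contemp. Math. \textbf{17} (2015),
1550005. Statements and their numbers are quoted from arXiv:1403.7414.

\bibitem{Guide}
V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation},
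J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{VSXia}
J. Van Schaftingen and J. Xia, \emph{Groundstates for a local nonlinear perturbation
of the Choquard equations with lower critical exponent}, J. Math. Anal. Appl.
\textbf{464} (2018), 1184--1202; arXiv:1710.03973.

\end{thebibliography}

\end{document}
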